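\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathcal{S}}
\newcommand{\scalar}[1]{\langle #1\rangle}
\newcommand{\Bes}[1]{B^{#1}_{1,\infty}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\begin{document}
\title[A short proof of the time regularity of the densities]
  {A short proof of the time regularity of the densities for the
   Navier--Stokes equations with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
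\begin{abstract}
  We give a short proof of Romito's theorem on the H\"older continuity in
  time, in $L^1$ and in Besov spaces, of the densities of finite dimensional
  projections of the three dimensional Navier--Stokes equations with noise.
  It rests on one application of It\^o's formula and on the scaling of the
  heat kernel. It asks less of the noise than the original proof, and it
  reaches the diffusive exponents with no loss.
\end{abstract}
\maketitle

\section{Introduction}

A finite dimensional projection of the solution of a stochastic PDE does not
solve a closed equation, since its drift depends on all the modes that have
been discarded. It is still an It\^o process, though, and if the noise acts
on each of the observed modes, one expects its law to inherit some of the
regularity of the law of a Brownian motion.

We look at this question for the Navier--Stokes equations
\begin{equation}\label{e:nse}
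  \begin{cases}
    \dot u + (u\cdot\nabla)u + \nabla p = \nu\Delta u + \dot\eta,\\
    \Div u = 0,
  \end{cases}
\end{equation}
for a velocity field $u$ and a pressure $p$, with viscosity $\nu>0$ and an
additive Gaussian force $\dot\eta$ that is white in time. The domain is the
three dimensional torus (with zero mean fields), or a smooth bounded domain of
$\R^3$ (with no--slip boundary condition). Debussche and Romito
\cite{DebRom2014}, building on an idea of Fournier and Printems
\cite{FouPri2010}, showed that finite dimensional projections of solutions
have densities in Besov spaces. Romito \cite{Rom2016a} then proved that these
densities are H\"older continuous in time, with any exponent below $\frac12$
in $L^1$, and with any exponent below $\frac{1-\alpha}2$ in $\Bes\alpha$.

The proof in \cite{Rom2016a} works on Galerkin approximations. It removes the
drift by a localized Girsanov transformation, controls the Girsanov density
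through its logarithmic moments, and uses the spatial regularity from
\cite{DebRom2014}. The Besov estimate needs in addition an auxiliary process
and a smoothing lemma. Romito later pointed out \cite[Section~2]{Rom2018} that
the Besov estimate can be deduced from the $L^1$ estimate and the spatial
regularity, and singled out the $L^1$ estimate as the hard step. We know of no
other proof.

Here we use none of these tools. By It\^o's formula, the density is a Gaussian
kernel minus an average of translates of the gradient of the kernel, weighted
by the drift. The norms of $L^1$ and of $\Bes\alpha$ do not see translations.
So the drift enters only through its first moment, and what is left to
estimate is a Gaussian, which is done by scaling. Existence of the density
and both time estimates come out of the same computation.

As a by--product we obtain the exponents $\frac12$ and $\frac{1-\alpha}2$
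themselves, for every martingale solution that obeys the natural energy bound.
Moreover, the non--degeneracy condition of \cite{DebRom2014} turns out to be
sufficient, a point left open in \cite[Section~2.3]{Rom2016a}.

The ingredients are not new. The representation of the density is Duhamel's
formula. For Galerkin approximations of \eqref{e:nse} it appears in
\cite[Section~3.1]{Rom2016b}, as the integral form of a conditioned
Fokker--Planck equation, and is used there for regularity in space. In
particular \cite[Proposition~4.1]{Rom2016b}, the closest precedent of our
argument, gives a $\Bes1$ bound from the first moment of the drift. The same
formula is a standard source of estimates in space and time for SDEs with
irregular drift and their Euler schemes
\cite{BenJou2022,HaoRocZha2021,JouMen2024}. The way we split its time
increments is classical in the theory of analytic semigroups
\cite[Chapter~4]{Lun1995}. Our contribution is to show that these elementary
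tools give the theorems of \cite{Rom2016a} in full. No result on densities is
borrowed from the papers just cited.

\section{Main results}

\subsection{Notations}

The orthogonal projection onto a subspace $F$ is $\pi_F$. The letter $c$
stands for a finite constant, which may change from line to line. It depends
only on the domain, on $\nu$, on the operator $\cov$ and the space $F$
introduced below, and on the exponents $\alpha,\beta,\gamma$. It never depends
on time, on the initial condition or on the solution.

\subsubsection{Function spaces}

For a function $\psi$ on $\R^d$ write $\Delta_h\psi=\psi(\cdot+h)-\psi$. If
$\alpha\in(0,1)$, the Besov space $\Bes\alpha$ is defined by the norm
\[
  \|\psi\|_{\Bes\alpha}=\|\psi\|_{L^1}+[\psi]_{\Bes\alpha},
  \qquad
  [\psi]_{\Bes\alpha}
    =\sup_{0<|h|\leq1}\frac{\|\Delta_h\psi\|_{L^1}}{|h|^\alpha}.
\]
(Differences of higher order give equivalent norms \cite{Tri1983}.) To treat
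$L^1$ and $\Bes\alpha$ together we set, for scalar or vector valued $\psi$,
\[
  |\psi|_0=\|\psi\|_{L^1},
  \qquad
  |\psi|_\alpha=\sup_{h\neq0}\frac{\|\Delta_h\psi\|_{L^1}}{|h|^\alpha},
  \quad\alpha\in(0,1).
\]
Each $|\cdot|_\alpha$ is invariant under translations and, by Tonelli's
theorem, satisfies Minkowski's integral inequality. Since
$\|\Delta_h\psi\|_{L^1}\leq2\|\psi\|_{L^1}$,
\begin{equation}\label{e:norms}
  [\psi]_{\Bes\alpha}\leq|\psi|_\alpha\leq2\|\psi\|_{\Bes\alpha},
  \qquad\alpha\in(0,1).
\end{equation}

\subsubsection{Navier--Stokes framework}

We use the usual setting \cite{Tem1995,Fla2008}. Thus $H$ and $V$ are the
$L^2$ and $H^1$ spaces of divergence free fields with the given boundary
conditions, $A$ is the Stokes operator, $\lambda_1>0$ is its first eigenvalue,
and $B(u)$ is the Leray projection of $(u\cdot\nabla)u$. The eigenvectors of
$A$ are smooth up to the boundary. The force is $\dot\eta=\cov\dot W$, with
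$W$ a cylindrical Wiener process on $H$ and
$\sigma^2=\Tr(\cov^\star\cov)<\infty$. Then \eqref{e:nse} reads
\begin{equation}\label{e:nseabs}
  du+(\nu Au+B(u))\,dt=\cov\,dW,\qquad u(0)=x\in H.
\end{equation}
By a \emph{solution} we mean a weak martingale solution. This is an adapted
process, on a filtered probability space carrying $W$, with paths in
$C([0,\infty);D(A)')\cap L^\infty_{\rm loc}([0,\infty);H)\cap
L^2_{\rm loc}([0,\infty);V)$, that satisfies \eqref{e:nseabs} when tested
against elements of $D(A)$. Throughout the paper,
\[
  M=1+\|x\|_H^2.
\]

\subsection{Galerkin approximations}

Let $\pi_N$ be the projection onto the span $H_N$ of the first $N$
eigenvectors of $A$, and let $u^N$ be the $H_N$--valued solution of
\[
  du^N+(\nu Au^N+\pi_NB(u^N))\,dt=\pi_N\cov\,dW,\qquad u^N(0)=\pi_Nx.
\]
The results of \cite{Rom2016a} concern solutions whose law on
$C([0,\infty);D(A)')$ is a limit point of the laws of the $u^N$. The only
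property of such solutions that we need is the standard energy bound
\begin{equation}\label{e:energy}
  \E\|u(t)\|_H^2\leq\|x\|_H^2+\frac{\sigma^2}{2\nu\lambda_1},
  \qquad t\geq0.
\end{equation}
To check it, recall that $\scalar{B(v),v}=0$ and
$\scalar{Av,v}\geq\lambda_1\|v\|_H^2$ on $H_N$. By It\^o's formula, the drift
of $e^{2\nu\lambda_1t}\|u^N(t)\|_H^2$ is then at most
$\sigma^2e^{2\nu\lambda_1t}$, and localization and Fatou's lemma give
\eqref{e:energy} for $u^N$. The bound passes to limit points because
$\|\cdot\|_H^2$ is lower semicontinuous on $D(A)'$.

\subsection{Assumptions on the covariance}

Fix a subspace $F\subset H$ of dimension $d\geq1$, spanned by eigenvectors of
$A$, and identify it with $\R^d$. We assume, as in \cite{DebRom2014}, that
\begin{equation}\label{e:nondeg}
  Q=\pi_F\cov\cov^\star\pi_F\quad\text{is invertible on }F.
\end{equation}
The hypothesis of \cite{Rom2016a} is that the range of $\pi_N\cov$ contains
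$F$ for large $N$. It implies that $\pi_F\cov$ maps $H$ onto $F$, and this is
equivalent to \eqref{e:nondeg}.

\subsection{Continuity in time of the density}

We state the $L^1$ result first.

\begin{theorem}\label{t:main1}
  Assume \eqref{e:nondeg}, and let $u$ be a solution of \eqref{e:nseabs} that
  satisfies \eqref{e:energy}, for instance a limit point of Galerkin
  approximations. For every $t>0$ the random variable $\pi_Fu(t)$ has a
  density $f(t)$, which belongs to $\Bes\gamma$ for all $\gamma\in(0,1)$. For
  each such $\gamma$ and all $0<s<t$,
  \begin{equation}\label{e:main1}
    \|f(t)-f(s)\|_{L^1}
      \leq cM(1+t)^{\frac{1-\gamma}2}\|f(s)\|_{\Bes\gamma}
        (t-s)^{\frac\gamma2}.
  \end{equation}
  Moreover, $\|f(t)-f(s)\|_{L^1}\leq c(s^{-\frac12}+M)(t-s)^{\frac12}$.
\end{theorem}

The counterpart in Besov spaces is the following.

\begin{theorem}\label{t:main2}
  Under the same assumptions, let $\alpha,\beta>0$ and
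  $\alpha+\beta\leq\gamma<1$. For all $0<s<t$,
  \begin{equation}\label{e:main2}
    \|f(t)-f(s)\|_{\Bes\alpha}
      \leq cM^{\frac32}(1+t)^{\frac{1-\beta}2}[f(s)]_{\Bes\gamma}
        (t-s)^{\frac\beta2}.
  \end{equation}
  Moreover, $[f(t)-f(s)]_{\Bes\alpha}
  \leq c(s^{-\frac12}+M)(t-s)^{\frac{1-\alpha}2}$ for every $\alpha\in(0,1)$.
\end{theorem}

These statements contain the two main theorems of \cite{Rom2016a}. Theorem~2.2
there is \eqref{e:main1} with $M^2$ in place of $M$. Theorem~2.3 there is
\eqref{e:main2} for $\gamma=1-\delta>\alpha+\beta$, with $M^3$ in place of
$M^{3/2}$ and with $[f(s)]_{\Bes\gamma}+[f(t)]_{\Bes\gamma}$ in place of
$[f(s)]_{\Bes\gamma}$.

\section{The estimate of the time increments}

From now on $u$ is as in Theorem~\ref{t:main1}. In this section we prove one
inequality, from which both theorems will be read off.

\begin{proposition}\label{p:increment}
  For every $t>0$ the random variable $\pi_Fu(t)$ has a density $f(t)$. If
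  $0\leq\alpha<\gamma\leq1$ and $0<s<t$, then
  \[
    |f(t)-f(s)|_\alpha
      \leq c\bigl(s^{-\frac\gamma2}+Mt^{\frac{1-\gamma}2}\bigr)
        (t-s)^{\frac{\gamma-\alpha}2}.
  \]
\end{proposition}

\subsection{The Duhamel formula}

Set $X_t=\pi_Fu(t)$. Testing \eqref{e:nseabs} against $v\in F$ gives
\[
  dX_t=b_t\,dt+\pi_F\cov\,dW_t,
  \qquad
  \scalar{b_t,v}=-\nu\scalar{u(t),Av}+\scalar{u(t),(u(t)\cdot\nabla)v},
\]
with inner products in $L^2$. As $F$ is a finite dimensional space of smooth
fields, $|b_t|\leq c(1+\|u(t)\|_H^2)$. Hence, by \eqref{e:energy},
\begin{equation}\label{e:drift}
  \E|b_t|\leq cM,\qquad t\geq0.
\end{equation}
Nothing else about the drift will be used.

Let $\Gamma_t$ be the centred Gaussian density on $F$ with covariance $tQ$,
which exists by \eqref{e:nondeg}. Since
$\Gamma_t=t^{-d/2}\Gamma_1(\cdot/\sqrt t)$, a change of variables gives
\begin{equation}\label{e:scaling}
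  |\partial_t^k\nabla^j\Gamma_t|_\alpha
    =C_{j,k,\alpha}\,t^{-k-\frac{j+\alpha}2},
  \qquad j,k\in\{0,1\},\quad\alpha\in[0,1).
\end{equation}
Here $C_{j,k,\alpha}\in(0,\infty)$, because at $t=1$ the function on the left
is a nonzero Schwartz function $\psi$, and
$\|\Delta_h\psi\|_{L^1}\leq\min(2\|\psi\|_{L^1},|h|\,\|\nabla\psi\|_{L^1})$.

\begin{lemma}\label{l:duhamel}
  For $t>0$ the law of $X_t$ has density $f(t)=\Gamma_t(\cdot-X_0)-R(t)$,
  where
  \[
    R(t,y)=\int_0^t\E\bigl[b_r\cdot\nabla\Gamma_{t-r}(y-X_r)\bigr]\,dr.
  \]
\end{lemma}
\begin{proof}
  By \eqref{e:drift} and \eqref{e:scaling},
  $\int_0^t\E|b_r|\,\|\nabla\Gamma_{t-r}\|_{L^1}\,dr<\infty$. So $R(t)$ is a
  well defined element of $L^1$, and Fubini's theorem applies below. Given
  $\phi\in C_c^\infty(F)$, let
  \[
    U(r,z)=\int_F\Gamma_{t-r}(y-z)\phi(y)\,dy\quad(r<t),
    \qquad U(t,z)=\phi(z).
  \]
  This function is smooth with bounded derivatives on $[0,t]\times F$, and
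  $\partial_rU+\frac12\Tr(QD^2U)=0$. It\^o's formula for $U(r,X_r)$ yields
  \[
    \begin{aligned}
      \E\phi(X_t)
        &=U(0,X_0)+\int_0^t\E[b_r\cdot\nabla U(r,X_r)]\,dr\\
        &=\int_F\phi(y)\bigl(\Gamma_t(y-X_0)-R(t,y)\bigr)\,dy.
    \end{aligned}
  \]
  Since $\phi$ is arbitrary, this identifies the law of $X_t$.
\end{proof}

\subsection{Increments of the remainder}

The next lemma includes the case $s=0$, where $R(0)=0$.

\begin{lemma}\label{l:remainder}
  If $\alpha\in[0,1)$ and $0\leq s<t$, then
  $|R(t)-R(s)|_\alpha\leq cM(t-s)^{\frac{1-\alpha}2}$.
\end{lemma}
\begin{proof}
  Set $\tau=t-s$. The increment $R(t)-R(s)$ is equal to
  \[
    \int_s^t\E\bigl[b_r\cdot\nabla\Gamma_{t-r}(\cdot-X_r)\bigr]\,dr
    +\int_0^s\E\bigl[b_r\cdot(\nabla\Gamma_{t-r}-\nabla\Gamma_{s-r})
       (\cdot-X_r)\bigr]\,dr.
  \]
  Bring $|\cdot|_\alpha$ inside the integrals and the expectations. The shift
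  by $X_r$ disappears by translation invariance, and \eqref{e:drift} and
  \eqref{e:scaling} give
  \[
    \begin{aligned}
      |R(t)-R(s)|_\alpha
        &\leq cM\int_0^\tau|\nabla\Gamma_r|_\alpha\,dr
          +cM\int_0^s|\nabla\Gamma_{\rho+\tau}-\nabla\Gamma_\rho|_\alpha
            \,d\rho\\
        &\leq cM\int_0^\tau r^{-\frac{1+\alpha}2}\,dr
          +cM\int_0^\tau\!\!\int_0^\infty(\rho+r)^{-\frac{3+\alpha}2}
            \,d\rho\,dr\\
        &\leq cM\tau^{\frac{1-\alpha}2}.
    \end{aligned}
  \]
  In the second line we wrote
  $\nabla\Gamma_{\rho+\tau}-\nabla\Gamma_\rho
  =\int_0^\tau\partial_r\nabla\Gamma_{\rho+r}\,dr$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:increment}}

Lemma~\ref{l:duhamel} provides the density and shows that
$|f(t)-f(s)|_\alpha\leq|\Gamma_t-\Gamma_s|_\alpha+|R(t)-R(s)|_\alpha$. For the
Gaussian term, \eqref{e:scaling} gives
\[
  |\Gamma_t-\Gamma_s|_\alpha
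    \leq c\int_s^tr^{-1-\frac\alpha2}\,dr
    \leq cs^{-\frac\gamma2}\int_s^t(r-s)^{\frac{\gamma-\alpha}2-1}\,dr
    \leq cs^{-\frac\gamma2}(t-s)^{\frac{\gamma-\alpha}2}.
\]
For the remainder, use Lemma~\ref{l:remainder} and
$(t-s)^{\frac{1-\alpha}2}\leq t^{\frac{1-\gamma}2}(t-s)^{\frac{\gamma-\alpha}2}$.
\qed

\section{The estimates in \texorpdfstring{$L^1$}{L1} and in the Besov norm}

The last assertion of each theorem is Proposition~\ref{p:increment} with
$\gamma=1$. What remains is to express the singular factor $s^{-\gamma/2}$
through the Besov norm of $f(s)$, so as to recover the form in which the
estimates are stated in \cite{Rom2016a}.

\begin{proof}[Proof of Theorem~\ref{t:main1}]
  Let $\gamma\in(0,1)$. By Lemmas~\ref{l:duhamel} and~\ref{l:remainder},
  $|f(s)|_\gamma$ and $|\Gamma_s|_\gamma=C_{0,0,\gamma}s^{-\gamma/2}$ differ
  by at most $|R(s)|_\gamma\leq cMs^{(1-\gamma)/2}$. In view of
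  \eqref{e:norms}, this shows both that $f(s)\in\Bes\gamma$ and that
  \[
    s^{-\frac\gamma2}
      \leq c\bigl(\|f(s)\|_{\Bes\gamma}+Ms^{\frac{1-\gamma}2}\bigr).
  \]
  Insert this in Proposition~\ref{p:increment}. Since $M\geq1$ and
  $\|f(s)\|_{\Bes\gamma}\geq1$, we get
  \begin{equation}\label{e:both}
    |f(t)-f(s)|_\alpha
      \leq cM(1+t)^{\frac{1-\gamma}2}\|f(s)\|_{\Bes\gamma}
        (t-s)^{\frac{\gamma-\alpha}2},
    \qquad0\leq\alpha<\gamma.
  \end{equation}
  The case $\alpha=0$ is \eqref{e:main1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
  Add \eqref{e:both} for the exponents $0$ and $\alpha$. Since
  $\beta\leq\gamma-\alpha$, both $(t-s)^{\frac\gamma2}$ and
  $(t-s)^{\frac{\gamma-\alpha}2}$ are at most
  $(1+t)^{\frac{\gamma-\beta}2}(t-s)^{\frac\beta2}$. Therefore
  \[
    \|f(t)-f(s)\|_{\Bes\alpha}
      \leq cM(1+t)^{\frac{1-\beta}2}\|f(s)\|_{\Bes\gamma}(t-s)^{\frac\beta2}.
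  \]
  Finally we replace the norm of $f(s)$ by its seminorm. By \eqref{e:energy}
  and Chebyshev's inequality, there is a positive integer $K\leq c\sqrt M$
  such that $f(s)$ has mass at least $\frac34$ on the ball $\{|y|<K\}$. If $v$
  is a unit vector of $F$, the translate of this ball by $2Kv$ is disjoint
  from it, and so has mass at most $\frac14$. Hence
  \[
    \tfrac12\leq\|\Delta_{2Kv}f(s)\|_{L^1}
      \leq2K\|\Delta_vf(s)\|_{L^1}
      \leq2K[f(s)]_{\Bes\gamma}.
  \]
  It follows that $\|f(s)\|_{\Bes\gamma}=1+[f(s)]_{\Bes\gamma}
  \leq c\sqrt M\,[f(s)]_{\Bes\gamma}$, and \eqref{e:main2} is proved.
\end{proof}

\end{document}
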